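\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,booktabs,mdframed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}{Assumption}
\newtheorem{inftheorem}{Informal Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tv}{\mathrm{d}_{\mathsf{TV}}}
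\newcommand{\wh}{\widehat}

\title{Efficient Statistics With Unknown Truncation,\\ One Convex Program, No Set Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that samples from an exponential family are observed only inside an \emph{unknown} set $S^\star\subseteq\R^d$. Lee, Mehrotra, and Zampetakis (FOCS'24) proved that the untruncated distribution can be learned to accuracy $\eps$ in time $\poly((d+m)^\ell/\eps)$, where $m$ is the number of parameters and $\ell$ is a degree at which polynomials approximate $S^\star$. Their proof, and its later refinement (STOC'26), first learn $S^\star$ and then show that a likelihood method tolerates the error in the learned set.

We give a short proof of their theorem that has neither step.
\begin{enumerate}
\item The estimator is a single convex program: logistic regression of the data against a reference distribution, with a polynomial slack term that is penalized only on the data.
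\item The analysis consists of four short lemmas. Its only substantial outside tools are the Carbery--Wright inequality and the uniform law of large numbers for VC classes.
\item The proof does not use the interiority and $\chi^2$-bridge assumptions of the original theorem, and it needs $S^\star$ to be approximable only under the true distribution.
\end{enumerate}
\end{abstract}

\section{Introduction}

A sample is \emph{truncated} when every point outside some survival set $S^\star$ is discarded before it can be recorded. Correcting the resulting bias is a classical topic in statistics \cite{Coh91}. In high dimensions, efficient algorithms were first found for Gaussians \cite{DGTZ18} and then for log-concave exponential families \cite{LWZ23}, in both cases with a membership oracle for $S^\star$.

Without that oracle, some restriction on $S^\star$ is necessary \cite{DGTZ18}. Kontonis, Tzamos, and Zampetakis \cite{KTZ19} handled diagonal Gaussians and sets of bounded surface area. Lee, Mehrotra, and Zampetakis \cite{LMZ24} then proved a general theorem, which covers exponential families and all sets that are approximable by low-degree polynomials.

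Their proof is long because it passes through an estimate of $S^\star$. To obtain this estimate, they reduce learning from positive samples to agnostic learning under covariate shift, and transfer polynomial approximations between measures through a $\chi^2$-bridge. To use it, they introduce a perturbed likelihood, locate a region where it is strongly convex, bound the displacement of its minimizer, and analyze projected stochastic gradient descent (PSGD). The follow-up \cite{LMZ26} replaces the set learner and keeps the rest. Yet the theorem only asks for the parameters.

\begin{mdframed}
\textbf{Question:} Can polynomial approximability of $S^\star$ be used to estimate the parameters directly, without estimating $S^\star$?
\end{mdframed}

\paragraph{Summary of Our Results.} We show that it can. The polynomial that approximates $S^\star$ appears only in the analysis, where it certifies that one convex program has a good solution. This gives the main theorem of \cite{LMZ24} in full (Informal Theorem~\ref{inf:main}) and its Gaussian case (Informal Theorem~\ref{inf:gauss}).

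\subsection{Our Contributions}

In the informal statements, the mass of $S^\star$ and the regularity parameters of the family are constants.

\begin{inftheorem}[Exponential Families; see Theorem~\ref{thm:main}]\label{inf:main}
Let $\cE(\theta^\star)$ belong to an $m$-parameter exponential family on $\R^d$ that satisfies the assumptions of \cite{LMZ24}. Suppose that a polynomial of degree $\ell$ approximates $\one_{S^\star}$ in $L_2(\cE(\theta^\star))$ with error at most $c\,\eps/\sqrt{\log(1/\eps)}$, for a small constant $c$. Then $\cE(\theta^\star)$ can be learned to total variation distance $\eps$ from truncated samples in time $\poly((d+m)^\ell/\eps)$.
\end{inftheorem}

The original theorem asks for approximation error $\eps^{c'}$, where $c'$ grows polynomially with the inverse mass of $S^\star$ and the regularity parameters. Here these quantities affect only the constant $c$.

\begin{inftheorem}[Gaussians; see Corollary~\ref{cor:gauss}]\label{inf:gauss}
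An arbitrary Gaussian, truncated to an unknown set of Gaussian surface area $\Gamma$, can be learned to total variation distance $\eps$ in time $d^{\Gamma^2\poly(1/\eps)}$.
\end{inftheorem}

Table~\ref{tab} compares the proofs. We do not revisit the separate results of \cite{LMZ24} on halfspaces, boxes, and ERM oracles.

\begin{table}[ht]
\centering\small
\caption{The steps that follow the choice of a reference distribution.}\label{tab}
\medskip
\begin{tabular}{l|ll}
 & Learning $S^\star$ & Learning $\theta^\star$\\ \midrule
\cite{LMZ24} & Reduction to agnostic learning, $L_1$-regression & PSGD on a perturbed likelihood\\
\cite{LMZ26} & Smoothed positive-only learning & PSGD on a perturbed likelihood\\ \midrule
This work & Not needed & Penalized logistic regression
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.} We write $\|\cdot\|$ for the Euclidean norm, $\log$ for the natural logarithm, and $\sigma(z)=1/(1+e^{-z})$ for the logistic function. A $\gamma$-minimizer of a function is a point whose value is within $\gamma$ of the infimum.

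\paragraph{Exponential Families and Truncation.} The distribution $\cE(\theta)$ on $\R^d$ has density $h(x)\exp(\theta^\top t(x)-A(\theta))$, where $t\colon\R^d\to\R^m$ and $A(\theta)$ is the normalizer. Throughout,
\[
\cQ^\star:=\cE(\theta^\star),\qquad a:=\cQ^\star(S^\star),\qquad \cP:=\cQ^\star(\,\cdot\mid S^\star).
\]
The algorithm sees independent samples from $\cP$.

\paragraph{Polynomial Approximability.} We call $S^\star$ \emph{$(\ell,\zeta)$-approximable} if some polynomial $p$ of degree at most $\ell$ has $\E_{\cQ^\star}(p-\one_{S^\star})^2\le\zeta^2$.

\paragraph{Two Standard Inequalities.} Neither of the following facts concerns truncation.

\begin{fact}[{\cite[Theorem 8]{CW01} with $q=2k$}]\label{fact:cw}
There is an absolute constant $C_0\ge1$ such that, for every log-concave distribution $\nu$ on $\R^d$, every polynomial $f$ of degree at most $k$ with $\|f\|_{L_2(\nu)}>0$, and every $s>0$,
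\[
\nu\big(|f|\le s\|f\|_{L_2(\nu)}\big)\le C_0\,k\,s^{1/k}.
\]
\end{fact}

\begin{fact}[{\cite[Theorems 2.6.7 and 2.14.1]{vdVW96}}]\label{fact:vc}
Let $\{f_\omega\}_{\omega\in\R^N}$ be measurable functions that depend continuously on $\omega$ and satisfy $|f_\omega|\le F$. Suppose that the subgraphs $\{(z,r): r<f_\omega(z)\}$ have VC dimension at most $V$, where $V\ge 1$. For i.i.d.\ $Z,Z_1,\dots,Z_n$,
\[
\E\sup_\omega\Big|\frac1n\sum_{i=1}^n f_\omega(Z_i)-\E f_\omega(Z)\Big|=O\Big(\sqrt{V\,\E[F(Z)^2]/n}\Big),
\]
with an absolute implied constant.
\end{fact}

\paragraph{Model of Computation.} We use the conventions under which \cite{LMZ24} run $L_1$-regression \cite{KKMS08}. The statistic $t$ can be evaluated efficiently, the bit length of real samples is suppressed, and linear programs built from the samples are solved in polynomial time.

\section{Technical Overview}

\subsection{Assumptions on the Survival Set and the Exponential Family}

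The first two assumptions are those of \cite{LMZ24}. The third appears in Section~\ref{sec:assumptions}.

\begin{assumption}[Mass]\label{a:mass}
We are given $\alpha>0$ with $a\ge\alpha$.
\end{assumption}

\begin{assumption}[Structure and Sampling]\label{a:family}
The family is log-concave, and the coordinates of $t$ are polynomials of degree at most $k$, where $k\ge1$. Given $\theta$ and $\xi>0$, we can sample from $\cE(\theta)$ up to total variation error $\xi$ in time $\poly(md/\xi)$.
\end{assumption}

\subsection{Outline of the Proof}\label{sec:outline}

\paragraph{A. The Parameter Is a Log-Odds.} Fix a reference distribution $\cQ=\cE(\theta_0)$ and put
\begin{equation}\label{eq:ustar}
u^\star:=\log\frac{d\cQ^\star}{a\,d\cQ}=(\theta^\star-\theta_0)^\top t+b^\star,
\qquad\text{so that}\qquad
e^{u^\star}d\cQ=\frac{d\cQ^\star}{a}\quad\text{and}\quad d\cP=\one_{S^\star}e^{u^\star}d\cQ.
\end{equation}
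Here $b^\star$ is a constant. Let $\cD$ be the law of a pair $(x,y)$ in which $y$ is a fair bit, $x\sim\cP$ if $y=1$, and $x\sim\cQ$ if $y=0$. By \eqref{eq:ustar}, the conditional law of the label is
\begin{equation}\label{eq:pistar}
\pi^\star(1\mid x)=\one_{S^\star}(x)\,\sigma(u^\star(x)),\qquad \pi^\star(0\mid x)=1-\pi^\star(1\mid x).
\end{equation}
So on $S^\star$ the labels follow a logistic model in the features $t(x)$, with coefficient vector $\theta^\star-\theta_0$. Outside $S^\star$ the log-odds are $-\infty$.

\paragraph{B. A Slack Term That Is Free Outside $S^\star$.} Let $u=w^\top t+b$, and let $g$ be a polynomial of degree at most $2\ell$. We use $u-g$ as the log-odds, and we subtract a further $|g|$ on positive examples:
\begin{equation}\label{eq:model}
\pi_{u,g}(1\mid x):=\sigma\big(u(x)-g(x)-|g(x)|\big),\qquad
\pi_{u,g}(0\mid x):=\sigma\big(g(x)-u(x)\big).
\end{equation}
These two weights sum to at most $1$. Given examples $(x_i,y_i)$ from $\cD$, the estimator minimizes the convex function
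\begin{equation}\label{eq:program}
L(u,g):=-\frac1n\sum_{i=1}^n\log\pi_{u,g}(y_i\mid x_i).
\end{equation}
Outside $S^\star$ there are no positive examples, so $g$ can be large at no cost. At a point of $S^\star$, the weights match $\pi^\star$ only if $g=0$ and $u=u^\star$.

\paragraph{C. The Analysis.} If $p$ approximates $\one_{S^\star}$, then $u^\star$ together with a multiple of $(1-p)^2$ has nearly the loss of $\pi^\star$ (Lemma~\ref{lem:witness}). Hence the fitted weights are close to $\pi^\star$ in Hellinger distance (Lemma~\ref{lem:hellinger}). At a typical $x\sim\cP$, the value $u^\star(x)$ is bounded (Lemma~\ref{lem:overlap}), so we can invert $\sigma$ and conclude that $u(x)\approx u^\star(x)$. Finally, at a typical $x\sim\cP$, the difference $|u(x)-u^\star(x)|$ controls the parameter error (Lemma~\ref{lem:smallball}).

\section{Related Works}

\paragraph{Learning from Truncated Data.} The closest works are \cite{LMZ24} and \cite{LMZ26}. From \cite{LMZ24} we take the moment-matched reference distribution and the labeled mixture of reference and truncated samples, which they use, following Denis \cite{Den98}, to learn $S^\star$. The use of Carbery--Wright to extrapolate beyond $S^\star$ goes back to \cite{DGTZ18}. The refinement \cite{LMZ26} works with $L_1$-approximation by polynomials that are bounded below, a hypothesis we do not treat. A one-sided bound is also what makes $(1-p)^2$ useful for us, and squaring an $L_2$-approximator is a familiar device in robust learning; see, e.g., \cite{KSTV25}.

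For Gaussians, set learning has been avoided by moment methods: for halfspaces in \cite{LSSW26}, and for sets whose boundary lies in the zero set of a low-degree polynomial in \cite{VW26}. These algorithms are much faster on the sets they cover, but they do not apply to general approximable sets. For sets of bounded surface area, statistical query algorithms need complexity $d^{\poly(1/\eps)}$ \cite{DKPZ24}.

\paragraph{Estimation by Classification.} Fitting a density by logistic regression against a reference is noise-contrastive estimation \cite{GH12}. It has been applied to Gaussians truncated to a known set \cite{RC18}, and a trimmed density-ratio estimator has been proposed for outliers and truncation \cite{LTSF17}. The passage from likelihood to Hellinger distance in Lemma~\ref{lem:hellinger} is a classical argument; see \cite[Chapter 4]{vdG00}. To our knowledge, the new ingredients are the slack model \eqref{eq:model} and its analysis.

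\section{Assumptions on the Parameter Set \texorpdfstring{$\Theta$}{Theta}}\label{sec:assumptions}

\begin{assumption}[Parameter Set]\label{a:theta}
The vector $\theta^\star$ lies in a convex subset $\Theta$ of the natural parameter space, and the following hold.
\begin{enumerate}
\item \textbf{(Covariance)} We are given $0<\lambda\le\Lambda$ with $\lambda I\preceq\Cov_{\cE(\theta)}[t]\preceq\Lambda I$ for all $\theta\in\Theta$.
\item \textbf{(Moment Matching)} On input $\xi>0$ and $v$ with $\|v-\E_{\cP}t\|\le\xi$, a solver returns $\theta$ with $\|\E_{\cE(\theta)}t-v\|\le\xi$ in time $\poly(m/\xi)$.
\item \textbf{(Projection)} We can project onto $\Theta$ in polynomial time.
\end{enumerate}
\end{assumption}

This is part of Assumption 3 of \cite{LMZ24}. That assumption also places $\theta^\star$ at depth $\eta\in(0,1]$ inside $\Theta$, and it provides a second projection oracle and a $\chi^2$-bridge between any two parameters. We use none of these.

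\section{Computationally Efficient Algorithm for Exponential Families}

Let $C\ge 4C_0$ be a sufficiently large absolute constant. For $\ell\ge1$, define
\[
K:=\sqrt{\frac{\Lambda}{\lambda}}\Big(\frac{Ck}{\alpha}\Big)^{k+7}
\qquad\text{and}\qquad
N:=m+1+\binom{d+2\ell}{d}\le 3(d+m)^{2\ell}.
\]
Thus $N$ is the number of coefficients of a pair $(u,g)$.

\begin{theorem}[Estimation With an Unknown Survival Set]\label{thm:main}
Let Assumptions~\ref{a:mass}--\ref{a:theta} hold and let $\eps,\delta,\zeta\in(0,1/2)$. Suppose that $S^\star$ is $(\ell,\zeta)$-approximable and $\zeta\sqrt{\log(1/\zeta)}\le\eps/K$. There is an algorithm that, given $(\lambda,\Lambda,k,\alpha,\ell,\eps,\delta)$ and
\[
O\big(N\,(K/\eps)^4\log(1/\delta)\big)
\]
samples from $\cP$, outputs $\theta\in\Theta$ such that $\tv(\cE(\theta),\cE(\theta^\star))\le\eps$ with probability at least $1-\delta$. Its running time is polynomial in the number of samples and $1/\lambda$.
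\end{theorem}

\begin{remark}[This contains Theorem 6.1 of \cite{LMZ24}]
That theorem assumes degree-$\ell$ approximability with error $\zeta\le\eps^{\poly(X)}$ under every member of the family, where $X=\Lambda k/(\lambda\eta\alpha)\ge1$. We have $\log_2K=O(X^2)$. If $\zeta\le\eps^{2+2\log_2K}$, then $\eps<1/2$ gives $\zeta\sqrt{\log(1/\zeta)}\le\sqrt\zeta\le\eps/K$, as required. With $\alpha,k,\lambda,\Lambda$ treated as constants, as they are there, our sample size and running time are $\poly\big((d+m)^\ell\eps^{-1}\log(1/\delta)\big)$.
\end{remark}

Set
\[
\kappa:=\sqrt\lambda\Big(\frac{\alpha}{4C_0k}\Big)^k,\qquad
\gamma:=\Big(\frac{\eps}{K}\Big)^2,\qquad
n:=\lceil N/\gamma^2\rceil.
\]
The constant $K$ was chosen so that
\begin{equation}\label{eq:K}
\frac1K\le\Big(\frac\alpha C\Big)^7\frac{\kappa}{\sqrt\Lambda}.
\end{equation}

\begin{mdframed}
\textbf{Algorithm 1.}
\begin{enumerate}
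\item[(A)] Average $t$ over $n$ samples from $\cP$. Give this average to the moment solver with accuracy $\kappa/8$, and call the result $\theta_0$. Let $\cQ=\cE(\theta_0)$.
\item[(B)] Draw $n$ fresh examples $(x_i,y_i)$ from $\cD$, running the sampler for $\cQ$ with error $1/(20n)$.
\item[(C)] Find a $\gamma$-minimizer $(\wh u,\wh g)$ of \eqref{eq:program}, with $\wh u=\wh w^\top t+\wh b$. Return $\wh\theta=\theta_0+\wh w$.
\end{enumerate}
\end{mdframed}

\begin{proposition}[One Run]\label{prop:run}
In the setting of Theorem~\ref{thm:main}, Algorithm 1 returns $\wh\theta$ with $\|\wh\theta-\theta^\star\|\le\eps/(2\sqrt\Lambda)$ with probability at least $4/5$. This holds whichever $\gamma$-minimizer is chosen, and the covariance bounds are needed only at $\theta^\star$.
\end{proposition}

We prove the proposition in Sections~\ref{sec:overlap}--\ref{sec:point} and deduce the theorem in Section~\ref{sec:boost}.

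\subsection{The Reference Distribution Overlaps With the Data}\label{sec:overlap}

\begin{lemma}[Anti-Concentration]\label{lem:smallball}
For all $w\in\R^m$ and $b\in\R$, we have $\cP\big(|w^\top t+b|<\kappa\|w\|\big)\le1/4$.
\end{lemma}

\begin{proof}
Assume $w\ne0$. The polynomial $w^\top t+b$ has degree at most $k$, and its $L_2(\cQ^\star)$-norm is at least $\sqrt\lambda\|w\|$. Since $\cP\le\cQ^\star/\alpha$, Fact~\ref{fact:cw} bounds the probability by $\alpha^{-1}C_0k(\kappa/\sqrt\lambda)^{1/k}=1/4$.
\end{proof}

\begin{lemma}[Overlap]\label{lem:overlap}
If $\|\E_\cQ t-\E_\cP t\|\le\kappa/4$, then $\cP(|u^\star|>B)\le1/4$ for $B:=6\log(e/\alpha)$.
\end{lemma}

\begin{proof}
Let $\mu:=\E_\cP|u^\star|$, which is finite because $t$ has finite second moments under $\cQ^\star$. Lemma~\ref{lem:smallball} gives $\mu\ge\frac34\kappa\|\theta^\star-\theta_0\|$. By Jensen's inequality and \eqref{eq:ustar}, $\E_\cQ u^\star\le\log\E_\cQ e^{u^\star}=\log(1/a)$. Therefore
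\[
\E_\cP u^\star\le\E_\cQ u^\star+\frac\kappa4\|\theta^\star-\theta_0\|\le\log\frac1\alpha+\frac\mu3.
\]
Also $|z|\le z+e^{-z}$ for all real $z$, and $\E_\cP e^{-u^\star}=\cQ(S^\star)\le1$ by \eqref{eq:ustar}. Hence $\mu\le\log(1/\alpha)+\mu/3+1$, that is, $\mu\le B/4$. Markov's inequality finishes the proof.
\end{proof}

\subsection{A Solution With Small Excess Loss}

This is the only place where approximability is used. Let $p$ be the approximating polynomial, and define
\[
M:=8\log(1/\zeta),\qquad g^\star:=M(1-p)^2,\qquad
W(x,y):=\log\frac{\pi^\star(y\mid x)}{\pi_{u^\star,g^\star}(y\mid x)}.
\]

\begin{lemma}[Excess Loss]\label{lem:witness}
For every choice of $\theta_0$, we have $\E_\cD W\le9\zeta^2\log(1/\zeta)/\alpha$.
\end{lemma}

\begin{proof}
The function $\log\sigma$ is increasing and $1$-Lipschitz, and $g^\star\ge0$. So \eqref{eq:pistar} and \eqref{eq:model} give
\begin{align*}
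W&=\log\sigma(u^\star)-\log\sigma(u^\star-2g^\star)\le2g^\star&&\text{if }x\in S^\star,\ y=1,\\
W&=\log\sigma(-u^\star)-\log\sigma(g^\star-u^\star)\le0&&\text{if }x\in S^\star,\ y=0,\\
W&=\log\big(1+e^{u^\star-g^\star}\big)\le e^{u^\star}e^{-g^\star}&&\text{if }x\notin S^\star,\ y=0.
\end{align*}
The remaining case has probability zero. By \eqref{eq:ustar}, the factor $e^{u^\star}$ in the last line changes the measure from $\cQ$ to $\cQ^\star/a$. Thus
\[
\E_\cD W\le\E_\cP\, g^\star+\tfrac12\E_\cQ\big[(1-\one_{S^\star})e^{u^\star}e^{-g^\star}\big]
=\frac1a\,\E_{\cQ^\star}\Big[\one_{S^\star}g^\star+\tfrac12(1-\one_{S^\star})e^{-g^\star}\Big].
\]
If $|p|\le1/2$ then $e^{-g^\star}\le e^{-M/4}=\zeta^2$, and otherwise $e^{-g^\star}\le1\le4p^2$. As $M\ge2$, the last integrand is at most $M(p-\one_{S^\star})^2+\zeta^2/2$, both on and off $S^\star$. Hence $\E_\cD W\le(M+\frac12)\zeta^2/\alpha\le9\zeta^2\log(1/\zeta)/\alpha$.
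\end{proof}

\subsection{From Small Loss to Hellinger Distance}

We have no bound on the coefficients of $(u,g)$, and the loss is unbounded. Both problems disappear when we pass to square roots of likelihood ratios. Write $\wh\pi=\pi_{\wh u,\wh g}$ and
\[
H(x):=\sum_{y\in\{0,1\}}\Big(\sqrt{\wh\pi(y\mid x)}-\sqrt{\pi^\star(y\mid x)}\Big)^2.
\]

\begin{lemma}[Hellinger Bound]\label{lem:hellinger}
Fix $\theta_0$, and let the examples be i.i.d.\ from $\cD$. Then
\[
\E\big[\E_{\cD}H\big]\le\gamma+\E_\cD W+O\big(\sqrt{N/n}\big),
\]
where the outer expectation is over the examples.
\end{lemma}

\begin{proof}
On the pairs with $\pi^\star(y\mid x)>0$, define $R_{u,g}(x,y):=\sqrt{\pi_{u,g}(y\mid x)/\pi^\star(y\mid x)}$. These functions are bounded by $F:=\pi^\star(y\mid x)^{-1/2}$. There are only two labels, so $\E_\cD F^2\le2$.

Next we bound the VC dimension of their subgraphs. The argument of $\sigma$ in \eqref{eq:model} is $\min\{u,u-2g\}$ for $y=1$ and $g-u$ for $y=0$. So for a fixed triple $(x,y,r)$, the condition $r<R_{u,g}(x,y)$ is a conjunction of at most two affine inequalities in the $N$ coefficients of $(u,g)$. Any $s\ge N$ triples therefore determine at most $2s$ hyperplanes in $\R^N$, and these produce at most $(O(s/N))^N$ sign patterns. The VC dimension is thus $O(N)$, and Fact~\ref{fact:vc} gives
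\[
\E\Delta=O\big(\sqrt{N/n}\big),\qquad\text{where}\qquad
\Delta:=\sup_{u,g}\Big|\frac1n\sum_iR_{u,g}(x_i,y_i)-\E_\cD R_{u,g}\Big|.
\]
Let $\wh R=R_{\wh u,\wh g}$. We use, in order, $\sum_y\wh\pi(y\mid x)\le1$, the definition of $\Delta$, the inequality $1-z\le-\log z$, and $L(\wh u,\wh g)\le L(u^\star,g^\star)+\gamma$:
\begin{align*}
\E_\cD H\le2\big(1-\E_\cD\wh R\big)
&\le\frac2n\sum_i\big(1-\wh R(x_i,y_i)\big)+2\Delta\\
&\le\frac1n\sum_i\log\frac{\pi^\star(y_i\mid x_i)}{\wh\pi(y_i\mid x_i)}+2\Delta
\le\gamma+\frac1n\sum_iW(x_i,y_i)+2\Delta.
\end{align*}
Now take expectations.
\end{proof}

\subsection{Recovering \texorpdfstring{$\theta^\star$}{the Parameter} From a Single Point}\label{sec:point}

\begin{proof}[Proof of Proposition~\ref{prop:run}]
We first exclude three bad events.

\emph{Step (A).} Since $\cP\le\cQ^\star/\alpha$, we have $\Cov_\cP[t]\preceq(\Lambda/\alpha)I$. By \eqref{eq:K}, the average in Step (A) has mean squared error at most $m\Lambda/(\alpha n)\le\Lambda/(\alpha K^2)\le\kappa^2/C^{14}$. So it is within $\kappa/8$ of $\E_\cP t$, except with probability $1/20$. Then $\|\E_\cQ t-\E_\cP t\|\le\kappa/4$, and Lemma~\ref{lem:overlap} applies. Fix such a $\theta_0$.

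\emph{Step (B).} The examples can be coupled with exact samples from $\cD$ so that they all agree, except with probability $1/20$. We may therefore analyze exact samples.

\emph{Step (C).} The $x$-marginal of $\cD$ is $(\cP+\cQ)/2$, so $\E_\cP H\le2\E_\cD H$. We have $\zeta^2\log(1/\zeta)\le\gamma$ and $\sqrt{N/n}\le\gamma$. Lemmas~\ref{lem:witness} and \ref{lem:hellinger} then give $\E[\E_\cP H]\le C_1\gamma/\alpha$, for an absolute constant $C_1$ that does not depend on $C$. Put $\tau:=\sqrt{40C_1\gamma/\alpha}$. By Markov's inequality, $\E_\cP H\le\tau^2/4$ except with probability $1/10$.

Suppose that none of the bad events occurs, which has probability at least $4/5$. For $x\sim\cP$, each of the conditions
\[
\text{(i) }\ |u^\star(x)|\le B,\qquad
\text{(ii) }\ H(x)\le\tau^2,\qquad
\text{(iii) }\ |\wh u(x)-u^\star(x)|\ge\kappa\|\wh\theta-\theta^\star\|
\]
fails with probability at most $1/4$, by Lemma~\ref{lem:overlap}, Markov's inequality, and Lemma~\ref{lem:smallball} respectively. Fix a point $x\in S^\star$ that satisfies all three, and evaluate every function at this point.

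Let $\rho:=8e^{B+1}\tau=8e^7\sqrt{40C_1}\,\alpha^{-13/2}\eps/K$. By \eqref{eq:K}, for large $C$ we have $\rho\le\kappa\eps/(6\sqrt\Lambda)\le1$. The function $\sqrt\sigma$ is increasing, with derivative $\frac12\sqrt{\sigma(z)}\,\sigma(-z)\ge e^{-|z|}/8$. Hence
\[
|z'|\le B\quad\text{and}\quad\big|\sqrt{\sigma(z)}-\sqrt{\sigma(z')}\big|\le\tau
\qquad\Longrightarrow\qquad|z-z'|\le\rho.
\]
Since $x\in S^\star$, we have $\pi^\star(0\mid x)=\sigma(-u^\star)$ and $\pi^\star(1\mid x)=\sigma(u^\star)$. By (i) and (ii), the implication applies to both labels and yields
\[
|\wh u-\wh g-u^\star|\le\rho\qquad\text{and}\qquad\big|\wh u-\wh g-|\wh g|-u^\star\big|\le\rho.
\]
Subtracting gives $|\wh g|\le2\rho$, and so $|\wh u-u^\star|\le3\rho$. By (iii), $\|\wh\theta-\theta^\star\|\le3\rho/\kappa\le\eps/(2\sqrt\Lambda)$.
\end{proof}

\subsection{Running Time and Boosting}\label{sec:boost}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
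\emph{Running time.} Steps (A) and (B) take time $\poly(n,1/\lambda)$. If Step (A) fails and an oracle exceeds its time bound, we stop that run and return an arbitrary vector.

Step (C) reduces to a linear program. Let $\phi=-\log\sigma$, a convex function with slopes in $[-1,0]$. Let $\widetilde\phi(z)$ be the maximum of $0$, $-z$, and the tangents to $\phi$ at the multiples of $\gamma$ in $[-\log\frac1\gamma,\log\frac1\gamma]$. Then $\phi-\gamma\le\widetilde\phi\le\phi$: the tangents ensure this inside the interval, and outside it $\phi(z)-\max\{0,-z\}\le e^{-|z|}\le\gamma$. Replace $\phi$ by $\widetilde\phi$ in \eqref{eq:program}. Since $\widetilde\phi$ is non-increasing, $\widetilde\phi(\min\{u,u-2g\})=\max\{\widetilde\phi(u),\widetilde\phi(u-2g)\}$. So each summand becomes a non-negative maximum of $O(\gamma^{-1}\log\frac1\gamma)$ affine functions of the coefficients. Minimizing their average is a feasible and bounded linear program of size $\poly(n)$, and its optimum is a $\gamma$-minimizer of $L$.

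\emph{Boosting.} Let $r=\eps/(2\sqrt\Lambda)$, and run Algorithm 1 independently $O(\log(1/\delta))$ times, using at most $2n$ samples per run. By Hoeffding's inequality, with probability at least $1-\delta$, more than half of the outputs are within $r$ of $\theta^\star$. In that case some output is within $2r$ of more than half of the outputs, and any such output is within $3r$ of $\theta^\star$. Choose one and return its projection $\theta$ onto $\Theta$. Since $\Theta$ is convex and contains $\theta^\star$, the vector $v=\theta-\theta^\star$ has $\|v\|\le3r$.

\emph{Total variation.} The segment $\theta_s=\theta^\star+sv$, $0\le s\le1$, lies in $\Theta$. For any event $T$, its probability under $\cE(\theta_s)$ is continuous in $s$, and on $(0,1)$ it has derivative $\Cov_{\cE(\theta_s)}(\one_T,v^\top t)$. By Cauchy--Schwarz, this is at most $\frac12\sqrt\Lambda\|v\|$ in absolute value. Hence $\tv(\cE(\theta),\cE(\theta^\star))\le\frac32\sqrt\Lambda\,r\le\eps$.
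\end{proof}

\section{Gaussian Distributions Without Pre-processing}

For Gaussians, \cite{LMZ24} construct a set $\Theta$ and verify their assumptions for it. Proposition~\ref{prop:run} lets us skip this. We use the theorem of \cite{KOS08} that the indicator of a set of Gaussian surface area at most $\Gamma$ is within $\zeta$, in $L_2(\cN(0,I))$, of a polynomial of degree $O(\Gamma^2/\zeta^4)$.

\begin{corollary}\label{cor:gauss}
Let $\cQ^\star=\cN(\mu^\star,\Sigma^\star)$ with $\Sigma^\star\succ0$, let $\cQ^\star(S^\star)\ge\alpha$, and let $\eps\in(0,1/2)$. Suppose that $(\Sigma^\star)^{-1/2}(S^\star-\mu^\star)$ has Gaussian surface area at most $\Gamma$. For some
\[
\ell=\big\lceil\Gamma^2\cdot\poly(1/\alpha)\cdot\eps^{-4}\log^2(1/\eps)\big\rceil,
\]
there is an algorithm that uses $\poly((d+1)^\ell/(\alpha\eps))$ samples and time and, with probability at least $4/5$, outputs a Gaussian within total variation distance $\eps$ of $\cQ^\star$.
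\end{corollary}

\begin{proof}
Take $k=2$, $\lambda=\Lambda=1$, and $\zeta=(\eps/K)/\sqrt{2\log(K/\eps)}$. This $\zeta$ meets the condition of Theorem~\ref{thm:main}, and \cite{KOS08} gives the stated $\ell$. Run Algorithm 1 with $u$ ranging over quadratic polynomials. In Step (A), let $\cQ$ be the Gaussian with the empirical mean and covariance, which matches the empirical moments exactly. Output the distribution proportional to $e^{\wh u}d\cQ$.

The definitions of $\cQ$, of a $\gamma$-minimizer, and of the output do not depend on the choice of affine coordinates. So in the analysis we may assume that $\cQ^\star=\cN(0,I)$ and that $t$ consists of $x_i$, $(x_i^2-1)/\sqrt2$, and $x_ix_j$ for $i<j$. Then $\Cov_{\cQ^\star}[t]=I$, and Proposition~\ref{prop:run} gives $\|\wh\theta-\theta^\star\|\le\eps/2$ with probability at least $4/5$. In this event the output has density proportional to $\exp(-\frac12x^\top(I+E)x+v^\top x)$, with $E$ symmetric and $\|v\|^2+\frac12\|E\|_F^2\le\eps^2/4$. The eigenvalues of $E$ lie in $[-\frac12,\frac12]$, so this is a Gaussian, and the Kullback--Leibler divergence of $\cQ^\star$ with respect to it equals
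\[
\tfrac12\big(\operatorname{tr}E-\log\det(I+E)+v^\top(I+E)^{-1}v\big)\le\tfrac12\|E\|_F^2+\|v\|^2\le\eps^2/4.
\]
Pinsker's inequality completes the proof.
\end{proof}

\end{document}
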